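# Estimating Latent Heterogeneity with Triple Proxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deaner (2022) uses three proxies for an unobserved confounder to identify the distribution of treatment effects across its strata, and leaves nonparametric estimation open. We give an estimator. It replaces the spectral decomposition of Hu and Schennach (2008) with linear instrumental variables regressions indexed by complex numbers. Each regression has a closed form and ridge penalty $1/n$. The confounder may be continuous and multidimensional, and the measurement errors may be non-classical. Our main addition to the usual conditions is that two of the proxies agree on which features of the confounder are hard to measure, which follows from a standard link condition. The estimator is then consistent at any degree of ill-posedness, without smoothness conditions and without the existence of bridge functions. Its risk is bounded by a product of two approximation errors. It attains the minimax rate simultaneously over a family of approximation classes whose rates range from $n^{-1/2}$ to logarithmic.

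---

Noisy proxies for a confounder can reveal more than the average effect of a treatment. Deaner (2022), building on Hu and Schennach (2008) (hereafter HS), uses three conditionally independent proxies to recover how effects vary with the confounder itself. For instance, two sets of test scores and a final grade may show whether a tutoring program helps all students equally, or helps at some levels of aptitude and harms at others.

That argument does not supply an estimator, and Deaner lists nonparametric estimation as an open problem. HS diagonalize an operator built from the inverse of an observed integral operator. The inverse is unbounded, the resulting operator is not self-adjoint, and with a continuous confounder its spectrum typically has no gaps. The perturbation bounds used for finitely many latent classes therefore do not apply.

In this paper we avoid diagonalization. Let $g(W)$ be the mean of the third proxy given the confounder $W$. Its distribution is determined by the Stieltjes transform $E[1/(g(W)-\zeta)]$, and the function $1/(g-\zeta)$ solves a linear equation. When $\zeta$ is outside the convex hull of the range of $g$, the coefficient $g-\zeta$ takes values in a half-plane that excludes zero. We show that this makes a ridge regression for the equation nearly as accurate as the best penalized approximation to its solution. The result holds even when no function of the proxies solves the equation exactly.

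We obtain three main results.

1. We estimate transforms that determine the joint distribution of the confounder, up to reordering, and the observables. This covers the model of HS and Deaner's four designs, with discrete stratifying variables (Theorem 2.1).
2. When the outcome is the third proxy, we estimate the joint distribution of $E[Y(0)|W]$ and $E[Y(1)|W]$, with a finite-sample risk bound (Theorems 3.1 and 3.2).
3. The bound gives the minimax rate over a family of approximation classes, and the estimator does not need to know the class (Theorem 4.1).

Most existing estimators of latent structure from three proxies assume finitely many latent classes. Examples include Bonhomme, Jochmans and Robin (2016), the factorization estimator of Shin (2024), Mazaheri, Squires and Uhler (2025), and Saha, Bates and Shah (2026). Guo et al. (2026) construct influence functions, mostly for latent variables with finite support. For continuous latent variables, HS analyze sieve maximum likelihood with a parametric outcome model and smooth densities, and Evdokimov and Zeleneev (2024) let the measurement error shrink. We know of no earlier convergence rates for the distribution of latent effects with a continuous confounder and fixed, unknown, non-classical errors.

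Several ingredients come from earlier work. Each regression is a maximum moment restriction estimator of the kind in Mastouri et al. (2021). We combine the regressions in a doubly robust formula, as in the double proxy literature (Kallus, Mao and Uehara 2021; Cui et al. 2024) and in Meza and Singh (2021). The link condition is that of Chen and Reiss (2011). Our main lemma adapts the inf-sup argument for Galerkin methods (Babuška 1971), and resolvents are an established way to compute spectral measures (Colbrook, Horning and Townsend 2021). What is new is their use to recover a latent distribution from operators that are observed only through products.

Section 1 explains the idea in an example. Section 2 treats the general latent variable model, Section 3 turns to causal effects, and Section 4 gives rates and lower bounds. Section 5 concludes. Proofs are in the appendix.

### Notation and Technicalities

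Random variables take values in standard Borel spaces. We have $n$ i.i.d. observations and $\hat E$ is the sample mean. $L^2$ is the space of complex square-integrable functions of $W$. The letters $c_0,c_1$ denote positive constants that may change between lines.

We fix real kernels $k_V$ and $k_Z$ for two proxies $V$ and $Z$, both bounded by one. Their complexified reproducing kernel Hilbert spaces $\mathcal A$ and $\mathcal B$ are separable and dense in the square-integrable functions of every probability measure. Matérn kernels are an example. For an observed complex variable $R$, let

$$[R]_V^2=\big\|\hat E[R\,k_V(\cdot,V)]\big\|^2=\frac1{n^2}\sum_{i,j}R_i\bar R_j\,k_V(V_i,V_j),$$

and define $[R]_Z$ likewise. This measures how far the sample is from satisfying $E[R|V]=0$.

For $0<\eta\le1$, $\Gamma_\eta$ is the positively oriented curve of complex numbers at distance $\eta$ from $[0,1]$.

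## 1 A Motivating Example

Let $W$ be a student's aptitude, $Y\in[0,1]$ a final grade, and $V$ and $Z$ the scores on two different tests. Set treatment aside for now and suppose $Y$, $V$ and $Z$ are independent given $W$. We want the distribution of $g(W)=E[Y|W]$.

Fix $\zeta\notin[0,1]$. Suppose some rescaling $b$ of the second score satisfied $E[b(Z)|W]=1/(g(W)-\zeta)$. Then

$$E[(Y-\zeta)b(Z)-1\mid V]=0,\qquad E[b(Z)]=E\Big[\frac1{g(W)-\zeta}\Big].$$

The first equation is a linear instrumental variables problem in observables. The second gives the Stieltjes transform.

In the double proxy literature a function like $b$ is called a bridge function. Here it would be restrictive to assume that one exists. If $Z$ is $W$ plus normal noise, then $E[b(Z)|W=w]$ is an entire function of $w$ for bounded $b$. By Picard's theorem, $1/(g-\zeta)$ is entire for at most two values of $\zeta$ unless $g$ is constant. So we must work with approximate solutions.

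Approximate solutions are informative only if the first test can detect the errors that matter. This is plausible when both tests measure broad differences in aptitude better than fine ones, even if one test is much noisier than the other. Assumption 3 below makes this precise.

## 2 Estimation in the Model of Hu and Schennach (2008)

We observe proxies $V$, $Z$ and $C$, a stratum indicator $D\in\{0,1\}$, and a vector $O$ that may overlap with $V$ and $C$.

**Assumption 1.** i. $V$, $Z$ and $C$ are jointly independent given $W$ and $D=1$. ii. $Z\perp\!\!\!\perp(D,O)\mid W$. iii. $p(W)=P(D=1|W)\ge\varepsilon>0$.

The model of HS has $D\equiv 1$ and $O=(V,C)$. The restrictions in Propositions 1–4 of Deaner (2022) imply i. and ii. with the following choices.

| Design | $C$ | $D$ | $O$ |
|---|---|---|---|
| Outcome proxies | $Y$ | $1\{X=x\}$ | $(X,Y,V)$ |
| Treatment proxies | $X$ | $1$ | $(X,Y)$ |
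| Outcome-conditional treatment proxies | $X$ | $1\{Y=y\}$ | $(X,Y)$ |
| Auxiliary proxies | auxiliary | $1\{X=x\}$ | $(X,Y,V)$ |

Define the unknown measurement operators $A:\mathcal A\to L^2$ and $B:\mathcal B\to L^2$ by

$$Aa=E[a(V)|W,D=1],\qquad Bb=E[b(Z)|W].$$

**Assumption 2 (Completeness).** $A$ and $B$ have dense range.

This is the usual completeness condition, for square-integrable functions.

Call $(s,t)\in(0,1]^2$ a *$\kappa$-match* for $(A,B)$ if there is a closed subspace $\mathcal E\subset L^2$ such that, for both $(T,u)=(A,s)$ and $(T,u)=(B,t)$:

- (M1) $\operatorname{dist}(T\phi,\mathcal E)\le\kappa u\|\phi\|$ for every $\phi$.
- (M2) Every $f\in\mathcal E$ equals $T\phi$ for some $\phi$ with $u\|\phi\|\le\kappa\|f\|$.

Up to the factor $\kappa$, the proxy $V$ measures the features in $\mathcal E$ with strength at least $s$, and those orthogonal to $\mathcal E$ with strength at most $s$. The same is true of $Z$ with threshold $t$.

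**Assumption 3 (Matched resolution).** There is a $\kappa\ge1$ such that every $\lambda\in(0,1]$ equals $st$ for some $\kappa$-match $(s,t)$.

The researcher need not know $\mathcal E$, $s$, $t$ or $\kappa$, and $s$ and $t$ may be of very different sizes.

**Proposition 1.** *Assumption 3 holds if there is a Riesz basis $(e_k)$ of $L^2$ and there are positive non-increasing sequences $(\alpha_k)$ and $(\gamma_k)$ such that*

$$\operatorname{Ran}A=\Big\{\sum_k x_k\alpha_ke_k:x\in\ell^2\Big\},\qquad \operatorname{Ran}B=\Big\{\sum_k x_k\gamma_ke_k:x\in\ell^2\Big\}.\tag{2.1}$$

*Under Assumption 2, condition (2.1) holds in each of the following cases.*

*i. $W$ has finite support.*

*ii. $A$ and $B$ have the same range. This includes repeated measurements with any error distribution, when $k_V=k_Z$.*

*iii. $W$ has a density bounded above and away from zero on a torus, and the kernels are periodic Sobolev kernels. Each proxy is $W$ plus an independent error whose Fourier coefficients have moduli that are a positive non-increasing function of the frequency $|\xi|$.*

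*iv. $W$ has a density bounded above and away from zero on a bounded Lipschitz domain $\Omega\subset\mathbb R^d$, and $\mathcal A$ and $\mathcal B$ are the Sobolev space $H^{m_0}(\mathbb R^d)$ with $m_0>d/2$. Given $D=1$,*

$$V=\mu(W)+\sigma(W)e,$$

*where $e$ is independent of $W$ with characteristic function $(1+|\xi|^2)^{-(m_V-m_0)/2}$ for some $m_V>m_0$. Here $\mu$ is a smooth diffeomorphism of $\mathbb R^d$ and $\sigma$ is smooth and positive. Outside a compact set, $\mu$ is affine and $\sigma$ is constant. $Z$ has the same form, with its own $\mu$, $\sigma$ and order $m_Z$.*

Condition (2.1) is the exact link condition of Chen and Reiss (2011), imposed on both proxies with the same basis. The two rates of decay are arbitrary and unrelated. Case iii. allows normal errors in one proxy and Laplace errors in the other. In case iv. the errors are biased and heteroskedastic, and Assumption 3 requires nothing beyond completeness.

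We measure how well a proxy approximates a function $f\in L^2$ by

$$K_T(f;u)=\inf_\phi\big\{\|f-T\phi\|+u\|\phi\|\big\}.$$

If $T$ has dense range then $K_T(f;u)\to0$ as $u\to0$. If $f$ has a bridge function in the domain of $T$, then $K_T(f;u)=O(u)$.

Let $H\in[0,1]$ be a function of $C$ and let $h(W)=E[H|W,D=1]$. Let $U\in[-1,1]$ be a function of $O$ and take $b\in\mathcal B$ with $\|b\|\le1$. For $\zeta\in\Gamma_\eta$ put $r=1/(h-\zeta)$. We estimate

$$\psi=E[U\,b(Z)\,r(W)]$$

by

$$\begin{aligned}
\hat b&=\arg\min_{\phi\in\mathcal B}\ \big[D\{(H-\zeta)\phi(Z)-b(Z)\}\big]_V^2+\|\phi\|^2/n,\\
\hat a&=\arg\min_{\phi\in\mathcal A}\ \big[D(H-\zeta)\phi(V)-U\big]_Z^2+\|\phi\|^2/n,\\
\hat\psi&=\hat E\big[U\hat b(Z)+D\hat a(V)\{b(Z)-(H-\zeta)\hat b(Z)\}\big].
\end{aligned}$$

Each regression is one linear system. Let $\mathbf K_V$ and $\mathbf K_Z$ be the Gram matrices, $\mathbf H=\operatorname{diag}(D_i(H_i-\zeta))$ and $\mathbf y=(D_ib(Z_i))_i$. Then $\hat b=\sum_i x_ik_Z(\cdot,Z_i)$ with

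$$x=(\mathbf H^*\mathbf K_V\mathbf H\mathbf K_Z+nI)^{-1}\mathbf H^*\mathbf K_V\mathbf y.$$

**Theorem 2.1 (Latent Structure).** *Suppose Assumptions 1–3 hold, and let $(s,t)$ be a $\kappa$-match with $st=n^{-1/2}$.*

*i. For a universal constant $c_1$,*

$$E|\hat\psi-\psi|\le c_1\Big(\frac{\kappa}{\varepsilon\eta}\Big)^{7}\Big\{s+K_A\big(rE[U|W]/p;\,s\big)\Big\}\Big\{t+K_B(rBb;\,t)\Big\}.$$

*The right-hand side tends to zero as $n\to\infty$.*

*ii. Let $\tilde W$ be the conditional distribution of $C$ given $W$ and $D=1$, viewed as a random element. The joint distribution of $(\tilde W,O,Z)$ is identified among models that satisfy Assumptions 1–3.*

If distinct values of $W$ give distinct distributions of $C$, as HS assume, then $\tilde W$ is a reordering of $W$. Part ii. is then the conclusion of HS, obtained constructively. Our proof does not use their theorem.

The penalty needs no tuning because the regressions depend on $s$ and $t$ only through their product. Setting that product equal to the sampling error $n^{-1/2}$ selects both thresholds at once.

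## 3 Estimating Causal Effects

### Objects of Interest

Let treatment $X$ be binary, with potential outcomes $Y(x)\in[0,1]$ and $Y=Y(X)$. Write

$$D_x=1\{X=x\},\qquad p_x(W)=P(X=x|W),\qquad g_x(W)=E[Y(x)|W].$$

Our target is the joint distribution $\nu$ of $(g_0(W),g_1(W))$. It does not depend on the ordering of $W$.

The distribution $\nu$ determines that of the conditional average treatment effect $\beta(W)=g_1(W)-g_0(W)$. It also shows whether strata with better untreated outcomes gain more from treatment. Replacing $Y$ by $1\{Y\le y\}$ gives the distribution functions of the potential outcomes.

### 3.1 Outcome Proxies

The next assumption follows from Proposition 1 of Deaner (2022) together with overlap. It allows $V$ to affect treatment or to be affected by it.

**Assumption 4.** i. $Y$, $V$ and $Z$ are jointly independent given $(W,X)$. ii. $Z\perp\!\!\!\perp X\mid W$. iii. $Y(x)\perp\!\!\!\perp X\mid W$. iv. $p_x(W)\ge\varepsilon>0$ for $x=0,1$.

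Let $A_xa=E[a(V)|W,X=x]$.

**Assumption 5.** Assumptions 2 and 3 hold for $(A_0,B)$ and $(A_1,B)$, with the same $\kappa$ and the same pairs $(s,t)$.

It suffices that $A_0$ and $A_1$ both satisfy (2.1) with the same $(e_k)$, $(\alpha_k)$ and $(\gamma_k)$.

For $\zeta_0,\zeta_1\in\Gamma_\eta$ put $r_x=1/(g_x-\zeta_x)$. We first estimate the bivariate Stieltjes transform $M(\zeta_0,\zeta_1)=E[r_0r_1]$. The two outcomes are never observed together, so we pass the fitted function from one treatment arm to the other:

$$\begin{aligned}
\hat b_1&=\arg\min_b\ \big[D_1\{(Y-\zeta_1)b(Z)-1\}\big]_V^2+\|b\|^2/n,\\
\hat b_0&=\arg\min_b\ \big[D_0\{(Y-\zeta_0)b(Z)-\hat b_1(Z)\}\big]_V^2+\|b\|^2/n,\\
\hat a_0&=\arg\min_a\ \big[D_0(Y-\zeta_0)a(V)-1\big]_Z^2+\|a\|^2/n,\\
\hat a_1&=\arg\min_a\ \big[D_1(Y-\zeta_1)a(V)-D_0\hat a_0(V)\big]_Z^2+\|a\|^2/n.
\end{aligned}$$

The estimator uses the same sample throughout:

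$$\hat M=\hat E\Big[\hat b_0(Z)+D_0\hat a_0(V)\{\hat b_1(Z)-(Y-\zeta_0)\hat b_0(Z)\}+D_1\hat a_1(V)\{1-(Y-\zeta_1)\hat b_1(Z)\}\Big].\tag{3.1}$$

For each $\lambda$ fix a common match $(s,t)$ with $st=\lambda$. With suprema taken over $\zeta_0,\zeta_1\in\Gamma_\eta$, define

$$\begin{aligned}
\delta_V&=s+\sup K_{A_0}(r_0/p_0;s)+\sup K_{A_1}(r_0r_1/p_1;s),\\
\delta_Z&=t+\sup K_B(r_1;t)+\sup K_B(r_0r_1;t),
\end{aligned}$$

and let $\delta(\eta,\lambda)=\delta_V\delta_Z$.

**Theorem 3.1 (Outcome Proxies).** *Under Assumptions 4 and 5 there is a universal constant $c_1$ such that, for all $n$ and all $\zeta_0,\zeta_1\in\Gamma_\eta$,*

$$E\big|\hat M(\zeta_0,\zeta_1)-M(\zeta_0,\zeta_1)\big|\le c_1\Big(\frac\kappa{\varepsilon\eta}\Big)^{10}\delta(\eta,n^{-1/2}).$$

*For each $\eta$, $\delta(\eta,\lambda)\to0$ as $\lambda\to0$.*

The factor multiplying $\delta$ grows only polynomially as $\zeta_0$ and $\zeta_1$ approach $[0,1]$. This lets us invert the transform without losing the rate.

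### 3.2 The Distribution of Effects

For $\tau\in\mathbb Z^2$ let $|\tau|=|\tau_0|+|\tau_1|$ and $\eta=1/(1+|\tau|)$. By Cauchy's formula, the characteristic function of $\nu$ is

$$\varphi_\nu(\tau)=\frac1{(2\pi i)^2}\oint_{\Gamma_\eta}\oint_{\Gamma_\eta}e^{i(\tau_0\zeta_0+\tau_1\zeta_1)}M(\zeta_0,\zeta_1)\,d\zeta_0\,d\zeta_1.\tag{3.2}$$

Define $\hat\varphi(\tau)$ by substituting $\hat M$ for $M$ and projecting the result onto the unit disc.

For an integer $q\ge3$ we measure loss by

$$d_q(\nu',\nu)=\sup_F\Big|\int F\,d\nu'-\int F\,d\nu\Big|.$$

The supremum is over functions on $\mathbb R^2$ whose derivatives of orders $0$ to $q$ are continuous and bounded by one. This distance metrizes weak convergence on $[0,1]^2$. Up to a constant it bounds the error in any given moment of $\beta(W)$.

Let $\hat\nu$ be a measurable minimizer, over probability measures $\nu'$ on $[0,1]^2$, of the convex criterion

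$$\sum_{\tau\in\mathbb Z^2}(1+|\tau|)^{-q}\,|\hat\varphi(\tau)-\varphi_{\nu'}(\tau)|.$$

One exists because the criterion is continuous on a compact metric space.

**Theorem 3.2 (Distribution of Effects).** *Under Assumptions 4 and 5, with $c_1$ depending only on $q$,*

$$E\,d_q(\hat\nu,\nu)\le c_1\sum_{j\ge1}j^{1-q}\min\Big\{1,\ (\kappa j/\varepsilon)^{10}\,\delta(1/j,n^{-1/2})\Big\}.$$

*In particular, $E\,d_q(\hat\nu,\nu)\to0$.*

Consistency holds for arbitrary measurable $p_x$ and $g_x$. We also do not require that distinct values of $W$ give distinct outcome distributions. Constant effects and ties between strata therefore need no special treatment.

## 4 Optimal Rates

Let $\omega:(0,1]\to(0,1]$ be non-decreasing, with $\omega(1)=1$ and $\omega(\lambda)/\lambda$ non-increasing. Examples are $\lambda^\theta$ for $0<\theta\le1$ and $1/\log(e/\lambda)$.

Fix $\varepsilon$, $\kappa$, $L$ and $\ell$. Let $\mathcal P(\omega)$ contain the models that satisfy Assumptions 4 and 5 with these constants, and whose matches can be chosen so that

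$$\delta(\eta,\lambda)\le L\eta^{-\ell}\omega(\lambda)\qquad\text{for all }\eta,\lambda\in(0,1].$$

**Theorem 4.1 (Minimax Rate).**

*i. If $q>\ell+12$, then*

$$\sup_{\mathcal P(\omega)}E\,d_q(\hat\nu,\nu)\le c_1\,\omega(n^{-1/2}).$$

*ii. Suppose each proxy can take at least two values, $\varepsilon\le1/2$, $\ell\ge6$, and $\kappa$ and $L$ exceed constants that depend only on the kernels. Then every estimator $T_n$ satisfies*

$$\sup_{\mathcal P(\omega)}E\big|T_n-\operatorname{Var}\beta(W)\big|\ge c_0\,\omega(n^{-1/2}).$$

*The constants do not depend on $n$ or $\omega$.*

Thus $\omega(n^{-1/2})$ is the minimax rate both for $\nu$ under $d_q$ and for the variance of $\beta(W)$. The estimator does not use $\omega$, so it attains all of these rates at once.

The next result translates the bound into ordinary smoothness conditions.

**Theorem 4.2 (Smooth Models).** *Suppose Assumption 4 holds and $A_0$, $A_1$ and $B$ have dense range. Let $p_1$, $g_0$ and $g_1$ have bounded derivatives up to an integer order $m\ge1$, and take $q>2m+16$.*

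*i. Suppose case iv. of Proposition 1 holds in both treatment arms with the same $m_V$. Then $E\,d_q(\hat\nu,\nu)=O(n^{-\theta/2})$, where*

$$\theta=\frac{\min(m,m_V)+\min(m,m_Z)}{m_V+m_Z}.$$

*The rate is $n^{-1/2}$ once $m\ge\max(m_V,m_Z)$.*

*ii. Suppose case iii. holds with isotropic normal errors that are independent of $(W,X)$. Then $E\,d_q(\hat\nu,\nu)=O((\log n)^{-m})$. No estimator of $\operatorname{Var}\beta(W)$ has a faster worst-case rate over such models with a fixed bound on the derivatives, even if the error distributions are known.*

## 5 Conclusion and Further Comparison with Double Proxies

One reason to prefer the double proxy approach of Miao, Geng and Tchetgen Tchetgen (2018) has been that it leads to linear equations in observables, and so to simple estimators. Our results show that the triple proxy approach can be implemented with the same kind of regressions. Running them over a family of complex coefficients yields the whole distribution of latent effects. Moreover, the equations need not have solutions.

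The results have limits. Assumption 3 is an addition to the conditions of HS, and we make no claim about consistency without it. Theorem 2.1 covers all four designs, but our rates for $\nu$ are for outcome proxies and a binary treatment. We do not claim that the rate in Theorem 4.2.i is optimal for that smaller class when $\theta<1$. Finally, we bound risk and do not construct confidence sets.

## Appendix A: Proofs

The following lemma is deterministic, so it applies when $f$ depends on the data.

**Lemma A.1.** *Let $S$ and $T$ be bounded operators from Hilbert spaces into $L^2$. Let $(s,t)$ be a $\kappa$-match for $(S,T)$, with $\kappa\ge1$, and put $\lambda=st$. Let $\chi$ be a function of $W$ with $|\chi|\le2$ and $\operatorname{Re}(\vartheta\chi)\ge c$, for constants $|\vartheta|=1$ and $c\in(0,1]$. For $f\in L^2$ put $G=T^*\chi S$ and $y=T^*(\chi f)$.*

*Suppose $\|\hat G-G\|\le\rho\lambda$, and let $\hat a$ minimize $\|\hat Ga-\hat y\|^2+\lambda^2\|a\|^2$. Then, with $\Lambda=(1+\rho)\kappa/c$,*

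$$\|S\hat a-f\|+s\|\hat a\|\le55\Lambda^2\big\{K_S(f;s)+\|\hat y-y\|/t\big\}.$$

*Proof.* Let $\Pi$ be the orthogonal projection onto $\mathcal E$ and let $Q=I-\Pi$. By (M1), $\|QS\|\le\kappa s$ and $\|QT\|\le\kappa t$.

*Step 1: stability.* Fix $a$. By (M2), $\Pi Sa=Tb$ for some $b$ with $t\|b\|\le\kappa\|Sa\|$. Hence

$$c\|Sa\|^2\le|\langle\chi Sa,Sa\rangle|\le|\langle Ga,b\rangle|+|\langle\chi Sa,QSa\rangle|\le\kappa\|Sa\|\big(\|Ga\|/t+2s\|a\|\big).$$

So for every $a$,

$$\|Sa\|\le(\kappa/c)\big(\|Ga\|/t+2s\|a\|\big).\tag{A.1}$$

*Step 2: an approximation with a small observable residual.* Take any $a'$. Put $e=f-Sa'$ and $K'=\|e\|+s\|a'\|$. By the Lax–Milgram theorem on $\mathcal E$, there is an $e'\in\mathcal E$ with

$$\chi(e-e')\perp\mathcal E,\qquad\|e'\|\le2\|e\|/c.$$

By (M2), $e'=Sa''$ with $s\|a''\|\le2\kappa\|e\|/c$. Let $a^\circ=a'+a''$, so that $f-Sa^\circ=e-e'$. Then

$$\|f-Sa^\circ\|\le3K'/c,\qquad s\|a^\circ\|\le2\kappa K'/c.$$

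The orthogonality gives

$$\|Ga^\circ-y\|=\|T^*Q\chi(e-e')\|\le6\kappa tK'/c.$$

*Step 3: comparison.* Let $N(a)=\|\hat Ga-\hat y\|/t+s\|a\|$ and $K''=K'+\|\hat y-y\|/t$. By Step 2,

$$N(a^\circ)\le6\kappa K'/c+(1+\rho)s\|a^\circ\|+\|\hat y-y\|/t\le8\Lambda K''.$$

Since $\hat a$ minimizes the sum of squares of the two terms in $N$, we have $N(\hat a)\le\sqrt2N(a^\circ)$. In particular $s\|\hat a\|\le12\Lambda K''$.

For $a=\hat a-a^\circ$,

$$\|Ga\|/t+2s\|a\|\le\|\hat Ga\|/t+(2+\rho)s\|a\|\le(2+\rho)\{N(\hat a)+N(a^\circ)\}\le5(1+\rho)N(a^\circ).$$

By (A.1), $\|S(\hat a-a^\circ)\|\le40\Lambda^2K''$. Adding the bounds on $\|f-Sa^\circ\|$ and $s\|\hat a\|$ gives at most $55\Lambda^2K''$. Take the infimum over $a'$. ∎

We use three further facts in the next proofs.

*Half-plane condition.* Let $\zeta\in\Gamma_\eta$, let $x_0$ be the nearest point of $[0,1]$, and put $\vartheta=\overline{(x_0-\zeta)}/\eta$. By convexity, $\operatorname{Re}(\vartheta(x-\zeta))\ge\eta$ for all $x\in[0,1]$. Also $|x-\zeta|\le2$ and $|\zeta|\le2$. So $p(h-\zeta)$ and $p_x(g_x-\zeta_x)$ satisfy the conditions on $\chi$ with $c=\varepsilon\eta$.

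*Sampling error.* Consider a sample mean of i.i.d. Hilbert-valued variables with norm at most one. Its expected distance from the population mean is at most $n^{-1/2}$. By McDiarmid's inequality, the distance exceeds $(1+x)n^{-1/2}$ with probability at most $e^{-x^2/2}$. We apply this to vectors, and to operators under the Hilbert–Schmidt norm. Below, $\rho$ is $2\sqrt n$ times a sum of at most six such distances. Each moment of $\rho$ is therefore bounded by a universal constant. We write $\Lambda=(1+\rho)\kappa/(\varepsilon\eta)$.

*Approximation error.* $K_T(f;u)$ is non-decreasing in $u$, at most $\|f\|$, and 1-Lipschitz in $f$. If $T$ has dense range, it tends to zero as $u\to0$, uniformly on compact subsets of $L^2$.

**Proof of Theorem 2.1.** *i.* Let $\lambda=n^{-1/2}$. Define $\rho$ from the sample means of

$$D\,k_V(\cdot,V)\otimes k_Z(\cdot,Z),\qquad DH\,k_V(\cdot,V)\otimes k_Z(\cdot,Z),\qquad U\,k_Z(\cdot,Z).$$

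Put $\chi=p(h-\zeta)$. By Assumption 1, for $a\in\mathcal A$ and $\phi\in\mathcal B$,

$$E[D(H-\zeta)a(V)\phi(Z)|W]=\chi\,Aa\,B\phi,\qquad E[U\phi(Z)|W]=E[U|W]\,B\phi,$$

and similarly $E[Da(V)\phi(Z)|W]=p\,Aa\,B\phi$.

The population equation for $\hat b$ therefore has operator $A^*\chi B$ and right-hand side $A^*(\chi v^\circ)$, where $v^\circ=rBb$. The equation for $\hat a$ has operator $B^*\chi A$ and right-hand side $B^*(\chi u^\circ)$, where $u^\circ=rE[U|W]/p$. Each of these operators and right-hand sides is estimated with error at most $\rho\lambda$.

Write $\delta_V$ and $\delta_Z$ for the two factors in braces in the theorem. Apply Lemma A.1 to $\hat a$, and then to $\hat b$ with the roles of $s$ and $t$ exchanged. This gives

$$\|A\hat a-u^\circ\|+s\|\hat a\|\le55\Lambda^3\delta_V,\qquad\|B\hat b-v^\circ\|+t\|\hat b\|\le55\Lambda^3\delta_Z.$$

Let $J$ be $\hat\psi$ with $\hat E$ replaced by the population expectation, holding the fitted functions fixed. Expanding the product shows that

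$$J-\psi=-E\big[\chi\,(A\hat a-u^\circ)(B\hat b-v^\circ)\big].$$

Also

$$|\hat\psi-J|\le\rho\lambda(1+\|\hat a\|)(1+\|\hat b\|)=\rho(s+s\|\hat a\|)(t+t\|\hat b\|).$$

Hence $|\hat\psi-\psi|\le c_1\Lambda^7\delta_V\delta_Z$, and taking expectations gives the bound.

Both $\delta_V$ and $\delta_Z$ are bounded in $n$, and $\min(s,t)\le n^{-1/4}$. By Assumption 2 the smaller of the two factors tends to zero, and so does their product.

*ii.* Two models that satisfy the assumptions and have the same observed distribution give the same limit of $\hat\psi$. So $\psi$ is identified for every $\zeta\in\Gamma_1$. By Cauchy's formula, so is $E[Ub(Z)h(W)^k]$ for every $k\ge0$.

Let $(\mathcal C_j)$ be a countable generating $\pi$-system for the values of $C$, and let $h_j=P(C\in\mathcal C_j|W,D=1)$. We may identify $\tilde W$ with $(h_j)_j\in[0,1]^{\mathbb N}$. Take $H=\sum_{j\le m}x_j1\{C\in\mathcal C_j\}$ with $x_j\ge0$ and $\sum_jx_j\le1$. Then $E[Ub(Z)(\sum_jx_jh_j)^k]$ is an identified polynomial in $x$.

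Its coefficients give the expectation of $Ub(Z)$ times any monomial in $\tilde W$. Polynomials are dense in the continuous functions on $[0,1]^{\mathbb N}$, $\mathcal B$ is dense in $L^2(Z)$, and $U$ is arbitrary. These expectations therefore determine the distribution of $(\tilde W,O,Z)$. ∎

**Proof of Theorem 3.1.** Let $\lambda=n^{-1/2}$. Define $\rho$ from six sample means: those of $D_1k_V(\cdot,V)$ and $k_Z(\cdot,Z)$, and those of $R\,k_V(\cdot,V)\otimes k_Z(\cdot,Z)$ for $R\in\{D_0,D_1,D_0Y,D_1Y\}$. Put $\chi_x=p_x(g_x-\zeta_x)$. By Assumption 4,

$$E[D_x(Y-\zeta_x)a(V)b(Z)|W]=\chi_x\,A_xa\,Bb,\qquad E[D_xa(V)b(Z)|W]=p_x\,A_xa\,Bb.\tag{A.2}$$

Write $u_x=A_x\hat a_x$ and $v_x=B\hat b_x$. Their targets are

$$v_1^\circ=r_1,\qquad v_0^\circ=r_0r_1,\qquad u_0^\circ=r_0/p_0,\qquad u_1^\circ=r_0r_1/p_1.$$

Define the errors $e^Z_x=\|v_x-v_x^\circ\|+t\|\hat b_x\|$ and $e^V_x=\|u_x-u_x^\circ\|+s\|\hat a_x\|$.

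*First regressions.* For $\hat b_1$ the population operator is $A_1^*\chi_1B$ and the right-hand side is $A_1^*p_1=A_1^*(\chi_1v_1^\circ)$. For $\hat a_0$ they are $B^*\chi_0A_0$ and $B^*1=B^*(\chi_0u_0^\circ)$. Each is estimated with error at most $\rho\lambda$. By Lemma A.1,

$$e_1^Z\le55\Lambda^3\delta_Z,\qquad e_0^V\le55\Lambda^3\delta_V.$$

*Second regressions.* For $\hat b_0$ apply the lemma with $f=r_0v_1$, so that $\chi_0f=p_0B\hat b_1$. The right-hand side is estimated with error at most $\rho\lambda\|\hat b_1\|\le\rho se_1^Z$. Also $\|f-v_0^\circ\|\le e_1^Z/\eta$, and hence $K_B(f;t)\le\delta_Z+e_1^Z/\eta$. Therefore

$$e_0^Z\le55\Lambda^2\big(\delta_Z+e_1^Z/\eta+\rho e_1^Z\big)+e_1^Z/\eta\le c_1\Lambda^6\delta_Z.$$

For $\hat a_1$ take $f=p_0u_0r_1/p_1$, which is within $e_0^V/(\varepsilon\eta)$ of $u_1^\circ$. The same argument gives $e_1^V\le c_1\Lambda^6\delta_V$.

*Combining.* Let $J$ be (3.1) with the population expectation in place of $\hat E$, holding the fitted functions fixed. By (A.2),

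$$J=E[v_0+p_1u_1+p_0u_0v_1-\chi_0u_0v_0-\chi_1u_1v_1].$$

This is quadratic in $(u_0,u_1,v_0,v_1)$. At the targets it equals $M$. Its first derivatives vanish there, because

$$\chi_1v_1^\circ=p_1,\qquad\chi_0v_0^\circ=p_0v_1^\circ,\qquad\chi_0u_0^\circ=1,\qquad\chi_1u_1^\circ=p_0u_0^\circ.$$

With $\Delta$ denoting the difference from the target, it follows that

$$J-M=E\big[p_0\,\Delta u_0\,\Delta v_1-\chi_0\,\Delta u_0\,\Delta v_0-\chi_1\,\Delta u_1\,\Delta v_1\big].$$

No term involves both second regressions. So by Cauchy–Schwarz, $|J-M|\le c_1\Lambda^9\delta_V\delta_Z$.

Finally,

$$|\hat M-J|\le\rho st\big(\|\hat b_0\|+\|\hat a_1\|+\|\hat a_0\|\|\hat b_1\|+\|\hat a_0\|\|\hat b_0\|+\|\hat a_1\|\|\hat b_1\|\big).$$

Since $s\le\delta_V$, $t\le\delta_Z$ and $\rho\le\Lambda$, this is at most $c_1\Lambda^{10}\delta_V\delta_Z$. Taking expectations proves the bound.

As $\zeta_0$ and $\zeta_1$ range over $\Gamma_\eta$, the targets range over a compact subset of $L^2$. So $\delta_V$ and $\delta_Z$ are bounded, $\delta_V\to0$ as $s\to0$, and $\delta_Z\to0$ as $t\to0$. Since $\min(s,t)\le\sqrt\lambda$, we get $\delta(\eta,\lambda)\to0$. ∎

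**Proof of Theorem 3.2.** Let $j=1+|\tau|$. In (3.2) each contour has length at most $2+2\pi$ and the exponential has modulus at most $e$. Projecting onto the unit disc cannot increase the error. Theorem 3.1 therefore gives

$$E|\hat\varphi(\tau)-\varphi_\nu(\tau)|\le c_1\min\big\{1,(\kappa j/\varepsilon)^{10}\delta(1/j,n^{-1/2})\big\}.$$

Take $F$ as in the definition of $d_q$. Multiply it by a fixed smooth cutoff that equals one on $[0,1]^2$ and is supported in $(-1,2)^2$, and extend it $2\pi$-periodically. Integration by parts shows that its Fourier coefficients are at most $c_1(1+|\tau|)^{-q}$. The Fourier series converges absolutely because $q\ge3$. Thus

$$d_q(\hat\nu,\nu)\le c_1\sum_\tau\frac{|\varphi_{\hat\nu}(\tau)-\varphi_\nu(\tau)|}{(1+|\tau|)^q}\le2c_1\sum_\tau\frac{|\hat\varphi(\tau)-\varphi_\nu(\tau)|}{(1+|\tau|)^q}.$$

The second inequality uses the triangle inequality and the definition of $\hat\nu$. At most $4j$ values of $\tau$ have $1+|\tau|=j$, which gives the stated bound. It tends to zero by dominated convergence. ∎

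**Proof of Proposition 1.** Suppose (2.1) holds, and rescale so that $\alpha_1,\gamma_1\le1$. For $f=\sum_kx_k\alpha_ke_k$, the closed graph theorem shows that $\|x\|_{\ell^2}$ is comparable to $\min\{\|a\|:Aa=f\}$. The same holds for $B$. Both operators are Hilbert–Schmidt because the kernels are bounded, so infinite sequences $(\alpha_k)$ and $(\gamma_k)$ tend to zero.

Put $\alpha_0=\gamma_0=1$, and append a zero to each sequence if the basis is finite. Given $\lambda$, choose $k$ with $\alpha_{k+1}\gamma_{k+1}<\lambda\le\alpha_k\gamma_k$. By continuity there are $s\in[\alpha_{k+1},\alpha_k]$ and $t\in[\gamma_{k+1},\gamma_k]$ with $st=\lambda$. Then (M1) and (M2) hold for $\mathcal E=\operatorname{span}(e_1,\dots,e_k)$, with $\kappa$ independent of $\lambda$.

It remains to verify (2.1) in the four cases. In case i. both ranges equal $L^2$. In case ii. use the singular value decomposition of $A$. In case iii. both operators are Fourier multipliers, and the Fourier basis ordered by $|\xi|$ is a Riesz basis of $L^2$.

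In case iv., $Aa$ is the restriction to $\Omega$ of $(Pa)\circ\mu$. Here $P$ is the pseudodifferential operator with symbol

$$\big(1+\sigma(\mu^{-1}(x))^2|\xi|^2\big)^{-(m_V-m_0)/2}.$$

This symbol belongs to $S^{m_0-m_V}_{1,0}$ and is uniformly elliptic. We use three standard consequences (Taylor 1981, Chapters II–III):

- $P$ is bounded from $H^{m_0}$ to $H^{m_V}$.
- There is a bounded $P':H^{m_V}\to H^{m_0}$ such that $PP'-I$ maps $H^{m_V}$ boundedly into $H^{m_V+1}$.
- Every compactly supported distribution $u$ with $P^*u=0$ is smooth.

Let $\Omega'=\mu(\Omega)$, let $R$ be restriction to $\Omega'$, and let $R'$ be a bounded extension operator for $H^{m_V}(\Omega')$. By Rellich's theorem, $RPP'R'$ is the identity plus a compact operator. So the range of $RP$ contains a closed subspace of finite codimension in $H^{m_V}(\Omega')$, and is itself closed.

A functional that annihilates this range is a distribution $u$ supported in $\overline{\Omega'}$ with $P^*u=0$. It is therefore smooth, and Assumption 2 forces it to vanish. Hence $\operatorname{Ran}A=H^{m_V}(\Omega)$, and likewise $\operatorname{Ran}B=H^{m_Z}(\Omega)$.

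Let $m^*=\max(m_V,m_Z)$. For $0<u<m^*$, the space $H^u(\Omega)$ is the interpolation space of index $u/m^*$ between $L^2(\Omega)$ and $H^{m^*}(\Omega)$ (McLean 2000, Appendix B). Diagonalizing the compact embedding of the latter into the former gives an orthonormal basis $(e_k)$ of $L^2(\Omega)$ and a sequence $1\ge l_k\downarrow0$ with

$$\|f\|_{H^u(\Omega)}^2\asymp\sum_kl_k^{-2u}|\langle f,e_k\rangle|^2,\qquad0\le u\le m^*.\tag{A.3}$$

So (2.1) holds with $\alpha_k=l_k^{m_V}$ and $\gamma_k=l_k^{m_Z}$. ∎

**Proof of Theorem 4.1.** Part i. follows from Theorem 3.2, because $\sum_jj^{11+\ell-q}$ is finite.

For part ii. we construct two models indexed by a pair $(\Delta,u)$.

- $W$ is uniform on $\{-1,1\}$, and $X$ is an independent fair coin.
- The potential outcomes are binary, with $g_0=1/2$ and $g_1=1/2+\Delta W$.
- Each proxy takes two fixed values, coded by signs $S_V$ and $S_Z$, with $E[S_V|W]=E[S_Z|W]=uW$.
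- All of these variables are independent given $W$.

With $\lambda_n=n^{-1/2}$, take

$$(\Delta_1,u_1)=\big(\sqrt{\omega(\lambda_n)}/8,\ \sqrt{\lambda_n}/2\big),\qquad(\Delta_2,u_2)=(2\Delta_1,\ u_1/2).$$

*Both models belong to $\mathcal P(\omega)$.* Write $a(V)=\bar a+\tilde aS_V$, so that $A_xa=\bar a+u\tilde aW$. We have $|\tilde a|\le\|a\|$. Every pair $(\bar a,\tilde a)$ is attained with $\|a\|\le c_1(|\bar a|+|\tilde a|)$, where $c_1$ depends on the kernel. The same holds for $B$.

Take $s=t=\sqrt\lambda$. Let $\mathcal E$ be all of $L^2$ if $s\le u$, and the constants otherwise. This is a $\kappa$-match with $\kappa$ depending only on the kernels.

Each function in the definitions of $\delta_V$ and $\delta_Z$ has the form $\bar f+\tilde fW$, with $|\bar f|\le2\eta^{-2}$ and $|\tilde f|\le2\Delta\eta^{-3}$. We can either reproduce $\tilde fW$ exactly or omit it. This gives

$$\max(\delta_V,\delta_Z)\le c_1\eta^{-3}\big\{\sqrt\lambda+\Delta\min(1,\sqrt\lambda/u)\big\}.$$

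By the monotonicity properties of $\omega$,

$$\delta(\eta,\lambda)\le c_1\eta^{-6}\big\{\lambda+\omega(\lambda_n)\min(1,\lambda/\lambda_n)\big\}\le2c_1\eta^{-6}\omega(\lambda).$$

*The models are hard to distinguish.* Let $S_Y=2Y-1$. Relative to the uniform distribution, $(X,S_Y,S_V,S_Z)$ has density

$$1+2\Delta u\,XS_Y(S_V+S_Z)+u^2S_VS_Z,$$

which is at least $1/2$. The product $\Delta u$ is the same in both models, so the two densities differ by $3\lambda_n/16$ in absolute value. Their $\chi^2$ divergence, and hence their Kullback–Leibler divergence, is at most $9/(128n)$. By Pinsker's inequality, the total variation distance between the two sample distributions is at most $3/16$.

The two values of $\operatorname{Var}\beta(W)$ differ by $3\Delta_1^2$. So the two risks of any estimator sum to at least $3\Delta_1^2(1-3/16)$, which is a constant multiple of $\omega(\lambda_n)$. ∎

**Proof of Theorem 4.2.** By the chain rule, each of the four functions in the definitions of $\delta_V$ and $\delta_Z$ has $H^m$ norm $O(\eta^{-m-2})$.

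*i.* Use the basis in (A.3). Put $l=\lambda^{1/(m_V+m_Z)}$. Then $s=l^{m_V}$ and $t=l^{m_Z}$ form a match in both arms, with $\mathcal E=\operatorname{span}\{e_k:l_k\ge l\}$. Approximating $f$ by its expansion in $\mathcal E$ gives

$$K_{A_x}(f;s)\le c_1l^{\min(m,m_V)}\|f\|_{H^m},\qquad K_B(f;t)\le c_1l^{\min(m,m_Z)}\|f\|_{H^m}.$$

Hence $\delta(\eta,\lambda)\le c_1\eta^{-2m-4}\lambda^\theta$. Theorem 3.2 gives the result, because $q>2m+16$.

*ii.* Up to constants, the two multipliers are

$$\alpha(|\xi|)=(1+|\xi|)^{-m_0}e^{-v_1|\xi|^2/2},\qquad\gamma(|\xi|)=(1+|\xi|)^{-m_0}e^{-v_2|\xi|^2/2},$$

where $m_0$ is the Sobolev order of the kernels and $v_1,v_2$ are the error variances. Choose $N$ with $\alpha(N)\gamma(N)=n^{-1/2}$, so that $N\asymp\sqrt{\log n}$. Then $s=\alpha(N)$ and $t=\gamma(N)$ form a match.

Truncating the Fourier series of $f$ at frequency $N/2$ gives

$$K_{A_x}(f;s)\le c_1\big\{N^{-m}+\alpha(N)/\alpha(N/2)\big\}\|f\|_{H^m}=O(N^{-m})\|f\|_{H^m},$$

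and likewise for $B$. So $\delta(\eta,n^{-1/2})\le c_1\eta^{-2m-4}(\log n)^{-m}$, and Theorem 3.2 gives the upper bound.

For the lower bound let $W$ be uniform, $X$ an independent fair coin, $Y$ binary and $g_0=1/2$. Compare

$$g_1=\tfrac12\qquad\text{with}\qquad g_1=\tfrac12+c_0N^{-m}\cos(NW_1),$$

where $N$ is an integer and $c_0$ is small enough to satisfy the bound on derivatives. Expanding the two error densities in Fourier series shows that the observed densities differ uniformly by at most

$$c_1\sum_{j\in\mathbb Z}e^{-v_1j^2/2-v_2(N-j)^2/2}=O(e^{-vN^2})$$

for some $v>0$. Take $N$ to be a sufficiently large multiple of $\sqrt{\log n}$, rounded up. The total variation distance between the sample distributions then tends to zero. The two values of $\operatorname{Var}\beta(W)$ differ by $c_0^2N^{-2m}/2$, which is of order $(\log n)^{-m}$. The two-point argument in the previous proof completes the proof. ∎
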